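\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proofof}[1]{\noindent{\it Proof of
#1.}}{\hfill$\square$\\\mbox{}}

\def\F{{\mathbb{F}}}
\def\free{{\mathcal{F}}}
\def\tr{{\mathrm{Tr}}}
\def\sgn{{\mathrm{sgn}}}
\def\Sym{{\mathrm{Sym}}}

\begin{document}

\title[Cubic bounds for the nilpotency index of nil algebras]
{Cubic bounds for the nilpotency index of finitely generated nil algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 16R10. Secondary: 16R30, 13A50, 13A35, 20C30.}

\keywords{nil algebra, nilpotency index, matrix invariant, degree bound, tight closure, Mullineux map}

\begin{abstract}
Over an infinite field of characteristic $p\le n$, the largest nilpotency index of an algebra with $m\ge 2$ generators and the identity $x^n=0$ is shown to lie between $(m-1)n^3/(122p)$ and $2mn^3\log_2(4n)$. In every fixed positive characteristic this determines its order of growth up to a factor $\log n$. The previous bounds were $\max\{m+1,n(n+1)/2\}$ and $(m+2)n^4$. In addition, Razmyslov's bound $n^2$ is extended to all $p>2n$, and the bound $4n^3$, independent of $m$, is proved for all $p>n$. Corresponding estimates follow for the degrees of generators of the ring of matrix invariants.
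\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We fix an infinite field $\F$ of characteristic $p>0$ as the base field. All algebras are associative.

Let $\free_m=\F\langle x_1,\dots,x_m\rangle$ be the free algebra with identity, and let $\free_m^+$ be the span of the non-empty words. The $n$th powers of the elements of $\free_m^+$ generate an ideal $I_{n,m}$ of $\free_m$. The algebra $\free_m^+/I_{n,m}$ is nilpotent by Kaplansky \cite{kaplansky}, and we study its nilpotency index $d_{\F}(n,m)$. This is the least $d$ such that every product of $d$ elements vanishes in every $m$-generated algebra with the identity $x^n=0$.

The problem has a counterpart in invariant theory. Let $X_1,\dots,X_m$ be generic $n\times n$ matrices and $A_{n,m}$ the polynomial algebra in their $mn^2$ entries. Let $R_{n,m}\subset A_{n,m}$ be the graded subalgebra of invariants under simultaneous conjugation by $GL_n(\F)$. Denote by $\beta_{\F}(n,m)$ the largest degree in a minimal homogeneous generating system of $R_{n,m}$. The two quantities are linked as follows.

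\begin{theorem}\label{thm:domokos} (Domokos \cite{domokos})
For all $n$ and $m$, $d_{\F}(n,m)\le\beta_{\F}(n,m+1)$.
\end{theorem}

Derksen and Makam \cite{dm:quivers} proved $\beta_{\F}(n,m)\le (m+1)n^4$. For $p\le n$ and $m\ge2$ the resulting estimate in \cite{domokos} is
\begin{equation}\label{eq:old}
\max\{m+1,\,n(n+1)/2\}\le d_{\F}(n,m)\le (m+2)n^4 .
\end{equation}
Our main result improves both sides, and identifies the exponent of $n$ as $3$.

\begin{theorem}\label{thm:main}
If $p\le n$ and $m\ge 2$, then
\[\frac{(m-1)n^3}{122\,p}<d_{\F}(n,m)\le 2mn^3\log_2(4n).\]
The upper bound holds for all $p$, $n$ and $m$.
\end{theorem}

Thus $d_{\F}(n,m)=mn^{3+o(1)}$ as $n\to\infty$ in any fixed positive characteristic, uniformly in $m\ge2$. In particular the quadratic bound of characteristic zero fails in every positive characteristic, already for two generators.

\begin{remark}\label{remark:earlier}
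To our knowledge the upper bound in \eqref{eq:old} was the best general one. Ours is smaller for all $n\ge 11$. The other earlier results relevant here are the following.
\begin{enumerate}
\item The general upper bounds of Belov \cite{belov}, Klein \cite{klein} and Belov and Kharitonov \cite{belov_kharitonov} are not polynomial in $n$.
\item Lopatin determined $d_{\F}(3,m)$ in \cite{lopatin:three}, and proved in \cite{lopatin:jalg} that $d_{\F}(n,m)\le n^{1+\log_2(3m+2)}$ when $p>n/2$.
\item The lower bound $n(n+1)/2$ is due to Kuzmin \cite{kuzmin} for $p>n$ and in characteristic zero, and to Domokos \cite{domokos} in general. Truncated polynomial algebras give lower bounds of order at most $mn$. We know of no earlier lower bound growing faster than $n^2+mn$.
\item In characteristic zero the nilpotency index is at most $n^2$ by Razmyslov \cite{razmyslov}. Goel \cite{goel} recently lowered this to $n^2-2$ for $n\ge3$.
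\end{enumerate}
\end{remark}

For $p>n$ the behaviour is different, since $d_{\F}(n,m)\le 2^n-1$ for all $m$ by Higman \cite{higman}. Razmyslov's bound was known to persist for $p>n^2+1$, see \cite{domokos}. In the range $n<p\le n^2+1$ we know of no earlier bound that is polynomial in $n$ and independent of $m$; compare \cite[Remark 1.7]{dm:weyl}. We obtain such a bound.

\begin{theorem}\label{thm:large}
For all $m$ we have $d_{\F}(n,m)\le n^2$ if $p>2n$, and $d_{\F}(n,m)\le 4n^3$ if $p>n$.
\end{theorem}

For matrix invariants these results take the following form.

\begin{corollary}\label{cor:invariants}
If $p\le n$ and $m\ge3$, then
\[\frac{(m-2)n^3}{122\,p}<\beta_{\F}(n,m)\le 2(m-1)n^3\log_2(4n).\]
For all $m$ we have $\beta_{\F}(n,m)\le n^2$ if $p>2n$, and $\beta_{\F}(n,m)\le 4n^3$ if $p>n$.
\end{corollary}

\begin{remark}\label{remark:open}
We expect that for $m\ge2$ the order of magnitude of $d_{\F}(n,m)$ is $n^2+mn^2\lfloor n/p\rfloor$, with absolute constants. We do not prove this. The lower estimate holds in all cases, by Theorem~\ref{thm:main} and Kuzmin's bound. The upper estimate holds for $p>2n$. It is missed by a factor $O(n)$ for $n<p\le 2n$, and by a factor $O(p\log n)$ for $p\le n$. The logarithm comes only from Shitov's bound on the length of matrix algebras. Under Paz's conjecture on this length our proof gives $d_{\F}(n,m)\le 2mn^3$, which would be the exact order for fixed $p$.
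\end{remark}

The upper bound of Theorem~\ref{thm:main} is proved in Section~\ref{sec:upper}. The lower bound, which needs the main new construction, is proved in Section~\ref{sec:lower}. Section~\ref{sec:large} contains the proofs of Theorem~\ref{thm:large} and Corollary~\ref{cor:invariants}. We shall use repeatedly that, $\F$ being infinite, an algebra with the identity $x^n=0$ satisfies every multihomogeneous component of $(x_1+\cdots+x_t)^e=0$ for $e\ge n$.


\section{Upper bound}\label{sec:upper}

Extending the base field does not change $\beta_{\F}(n,m)$, so in this section we assume that $\F$ is algebraically closed. Put $R=R_{n,m}$, and let $R^+$ be its ideal spanned by the homogeneous elements of positive degree. For an $n\times n$ matrix $B$ define $\sigma_l(B)$ by $\det(I+tB)=\sum_l\sigma_l(B)t^l$.

As in \cite{dm:quivers}, we first bound the degrees needed to define the null cone, that is, the common zero locus of $R^+$. Let $\ell(n)$ be the least integer such that, for every set of $n\times n$ matrices over $\F$, the products of at most $\ell(n)$ of them (including the empty product) span the unital algebra they generate. Paz \cite{paz} conjectured the value $2n-2$; see \cite{sprung} for the present state of the problem.

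\begin{theorem}\label{thm:shitov} (Shitov \cite{shitov})
For all $n$, $\ell(n)\le 2n\log_2n+4n-4$.
\end{theorem}

Derksen and Makam \cite{dm:orbit} used this to separate closed orbits by invariants of degree $O(n^2\log n)$ in positive characteristic. For the null cone a factor $n$ can be saved. Set
\[\gamma=\max\{q(\ell(k)+1)\mid q,k\ge1,\ qk\le n\}.\]
By Theorem~\ref{thm:shitov} we have
\begin{equation}\label{eq:gamma}
\gamma\le 2n\log_2n+4n-3 .
\end{equation}

\begin{lemma}\label{lemma:nullcone}
The null cone is the common zero locus of the homogeneous elements of $R^+$ of degree at most $\gamma$.
\end{lemma}

\begin{proof}
Take an $m$-tuple of matrices outside the null cone, and view it as an $n$-dimensional $\free_m$-module $V$. Passing to the direct sum of the composition factors does not change the values of the invariants. So we may assume that
\[V=V_0\oplus V_1^{\oplus e_1}\oplus\cdots\oplus V_t^{\oplus e_t},\qquad t\ge 1,\]
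where $\free_m^+$ annihilates $V_0$, and $V_1,\dots,V_t$ are pairwise non-isomorphic simple modules not annihilated by $\free_m^+$. Let $q$ be the largest power of $p$ dividing all the $e_i$. Put $V'=\bigoplus_{i\ge1}V_i^{\oplus e_i/q}$ and $k=\dim V'$, so that $qk\le n$.

By the density theorem, both $\free_m$ and $\free_m^+$ have image $E=\prod_{i\ge1}\mathrm{End}(V_i)$ in $\mathrm{End}(V')$. The words of length at most $\ell(k)$ span $E$, and $E=\sum_jx_jE$. Hence the non-empty words of length at most $\ell(k)+1$ span $E$. Some $e_i/q$ is prime to $p$, so the trace on $V'$ does not vanish on $E$. Therefore $\tr(w|_{V'})\neq0$ for some non-empty word $w$ of length at most $\ell(k)+1$. Now
\[\det(I+tw|_V)=\det(I+tw|_{V'})^q=1+\tr(w|_{V'})^q\,t^q+\cdots .\]
Thus the invariant $\sigma_q(w(X_1,\dots,X_m))$, whose degree is at most $\gamma$, is non-zero at our tuple.
\end{proof}

The $GL_n(\F)$-module $A_{n,m}$ has a good filtration (see \cite{donkin}). Hashimoto \cite{hashimoto} proved that the invariants of a connected reductive group on a symmetric algebra with a good filtration form a strongly $F$-regular ring. We need the following consequence, which says that all ideals of the localization $S=R_{R^+}$ are tightly closed. Here $\mathfrak{a}^{[q]}$ denotes the ideal generated by the $q$th powers of the elements of $\mathfrak{a}$.

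\begin{theorem}\label{thm:hashimoto} (Hashimoto \cite{hashimoto})
Let $\mathfrak{a}$ be an ideal of $S$, and let $g,u\in S$ with $u\ne0$. If $ug^q\in\mathfrak{a}^{[q]}$ for all powers $q$ of $p$, then $g\in\mathfrak{a}$.
\end{theorem}

The next proof is a graded form of the Brian\c{c}on--Skoda argument of Hochster and Huneke \cite{hochster_huneke}.

\begin{proposition}\label{prop:beta}
For $m\ge2$ we have $\beta_{\F}(n,m)\le((m-1)n^2+1)\gamma$.
\end{proposition}

\begin{proof}
Recall that $R$ has Krull dimension $\delta=(m-1)n^2+1$. Let $J$ be the ideal, and $R'$ the subalgebra, generated by the homogeneous elements of $R^+$ of degree at most $\gamma$. By Lemma~\ref{lemma:nullcone} and Hilbert's theorem on the null cone, $R$ is a finite $R'$-module, say generated in degrees at most $c_0$. Consequently, for every $t$,
\begin{equation}\label{eq:powers}
\text{each homogeneous element of $R$ of degree at least $t\gamma+c_0$ lies in $J^t$.}
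\end{equation}
The local ring $S$ has dimension $\delta$ and infinite residue field. By Northcott and Rees \cite{northcott_rees}, there are an ideal $\mathfrak{a}\subset JS$ with $\delta$ generators and an integer $c_1$ such that $J^{t+c_1}S\subset\mathfrak{a}^t$ for all $t$. Fix a non-zero homogeneous $u\in R$ of degree at least $c_1\gamma+c_0$.

Let $g\in R$ be homogeneous of degree greater than $\delta\gamma$. For every power $q$ of $p$, \eqref{eq:powers} and the pigeonhole principle give
\[ug^q\in J^{\delta q+c_1}S\subset\mathfrak{a}^{\delta q}\subset\mathfrak{a}^{[q]}.\]
By Theorem~\ref{thm:hashimoto} we get $g\in JS$, and so $g\in J$ because $J$ is homogeneous. Since $\deg g>\gamma$, it follows that $g\in(R^+)^2$. So no generator of degree greater than $\delta\gamma$ is needed.
\end{proof}

\begin{proofof}{the upper bound in Theorem~\ref{thm:main}}
Theorem~\ref{thm:domokos}, Proposition~\ref{prop:beta} and \eqref{eq:gamma} yield
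\begin{equation}\label{eq:upper}
\begin{split}
d_{\F}(n,m)\le\beta_{\F}(n,m+1)&\le(mn^2+1)(2n\log_2n+4n-3)\\
&\le 2mn^3\log_2(4n).
\end{split}
\end{equation}
The last step uses $2n\log_2n+4n-3\le3n^2$.
\end{proofof}

If $\ell(k)\le 2k-2$ for all $k\le n$, then $\gamma\le2n-1$, and the same computation gives the bound $2mn^3$ mentioned in Remark~\ref{remark:open}.


\section{Lower bound}\label{sec:lower}

The construction has two steps. First we find words of length about $Mp^2/4$ outside $I_{p,M}$. Then we pass to $k\times k$ matrices over $\free_M/I_{p,M}$. This multiplies the nil index by $k$ and, for a given number of generators, the length of the word by about $k^3/8$.

\begin{proposition}\label{prop:p}
Let $r$ and $s$ be positive integers with $r+s=p$. Then for every $M\ge1$,
\[(x_1^sx_2^s\cdots x_{M-1}^sx_M)^r\notin I_{p,M}.\]
\end{proposition}

We shall detect this word by a linear functional on the invariants of $r\times r$ matrices. The use of trace identities to produce non-nilpotent algebras of nil index $p$ goes back to Razmyslov \cite{razmyslov:book}. The mechanism of Lemma~\ref{lemma:h}, by which modules of dimension divisible by $p$ contribute nothing to traces, is familiar from the theory of tilting modules \cite{georgiev_mathieu}.

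Let $Z_1,\dots,Z_M$ be the generic $r\times r$ matrices over $A_{r,M}$, and let $\varphi$ be the homomorphism on $\free_M$ with $\varphi(x_t)=Z_t$. For a generic $r\times r$ matrix $Z=(z_{ij})$ let $\Omega=\det(\partial/\partial z_{ij})$ be Cayley's operator. We need two classical formulas, both valid over the integers (see \cite{css}):
\begin{align}
\Omega\big(g(BZC)\big)&=\det(B)\det(C)\,(\Omega g)(BZC),\label{eq:chain}\\
\Omega\big(\det(Z)^j\big)&=j(j+1)\cdots(j+r-1)\det(Z)^{j-1}.\label{eq:cayley}
\end{align}
Here $g$ is any polynomial, and $B,C$ are matrices not involving $Z$. Write $\Omega_t$ for the operator attached to $Z_t$, and define
\[\Lambda:A_{r,M}\to\F,\qquad \Lambda(g)=(\Omega_1^s\cdots\Omega_{M-1}^s\Omega_M\,g)(0).\]
By \eqref{eq:chain}, $\Lambda$ is invariant under simultaneous conjugation. Partial derivatives commute with multiplication by $p$th powers, so
\begin{equation}\label{eq:frobenius}
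\Lambda(b^pg)=0\quad\text{for all } b,g\in A_{r,M}\text{ with } b(0)=0 .
\end{equation}

For an $r\times r$ matrix $B$, let $S^j(B)$ be the matrix of its $j$th symmetric power in the basis of monomials in $v_1,\dots,v_r$. Put $h_j(B)=\tr(S^j(B))$, so that $\sum_jh_j(B)t^j=\det(I-tB)^{-1}$.

\begin{lemma}\label{lemma:h}
Let $B\in\varphi(\free_M^+)$ and $g\in R_{r,M}$. Then $\Lambda(g\,h_j(B))=0$ for $s<j\le p$.
\end{lemma}

\begin{proof}
Apply $\Lambda$ to each entry of $g\,S^j(B)$, and call the resulting matrix $\Theta$. Conjugating all the $Z_t$ by an element $T$ of $GL_r(\F)$ fixes $g$ and conjugates $S^j(B)$ by $S^j(T)$. As $\Lambda$ is invariant, $\Theta$ commutes with every $S^j(T)$.

Taking $T$ diagonal shows that $\Theta$ is diagonal. Next take the substitution $v_1\mapsto v_1$, $v_i\mapsto v_1+v_i$ $(i>1)$. It sends every monomial of degree $j$ to a polynomial containing $v_1^j$ with coefficient $1$. Hence all diagonal entries of $\Theta$ are equal, say to $\theta$, and
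\[\Lambda(g\,h_j(B))=\tr(\Theta)=\theta\,\frac{(r+j-1)!}{j!\,(r-1)!}.\]
If $s<j<p$, then $r+j-1\ge p$ while $j,r-1<p$, so the fraction is divisible by $p$. If $j=p$, the diagonal entry of $S^p(B)$ at $v_1^p$ is $B_{11}^p$. Therefore $\theta=\Lambda(B_{11}^pg)=0$ by \eqref{eq:frobenius}.
\end{proof}

\begin{proofof}{Proposition~\ref{prop:p}}
We first show that the functional $a\mapsto\Lambda(\tr(\varphi(a)))$ vanishes on $I_{p,M}$. Let $B\in\varphi(\free_M^+)$, and write the adjugate of $I-tB$ as $\sum_{i=0}^{r-1}B_it^i$. Each $B_i$ is a polynomial in $B$ with coefficients in $R_{r,M}$. Comparing the coefficients of $t^p$ in $(I-tB)^{-1}=\det(I-tB)^{-1}\sum_iB_it^i$ gives
\[B^p=\sum_{i=0}^{r-1}h_{p-i}(B)B_i .\]
So for $U,V\in\varphi(\free_M)$ we have $\tr(UB^pV)=\sum_ih_{p-i}(B)\tr(UB_iV)$. Here $s<p-i\le p$ and $\tr(UB_iV)\in R_{r,M}$. Thus $\Lambda(\tr(UB^pV))=0$ by Lemma~\ref{lemma:h}.

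It remains to evaluate the functional at our word. For a permutation $\pi$, the coefficient of $\prod_iz_{i\pi(i)}$ in $\tr(Z^r)$ is $r$ if $\pi$ is an $r$-cycle, and $0$ otherwise. Hence $\Omega(\tr(Z^r))=(-1)^{r-1}r!$. By \eqref{eq:chain},
\[\Omega_M\big(\tr((Z_1^s\cdots Z_{M-1}^sZ_M)^r)\big)=(-1)^{r-1}r!\prod_{t=1}^{M-1}\det(Z_t)^s .\]
By \eqref{eq:cayley}, the value of the functional is therefore
\[(-1)^{r-1}r!\,\Big(\prod_{j=1}^{s}j(j+1)\cdots(j+r-1)\Big)^{M-1}.\]
This is a signed product of positive integers not exceeding $r+s-1=p-1$, so it is non-zero in $\F$.
\end{proofof}

We turn to the second step. Let $N$ be an algebra with the identity $x^e=0$, and let $N^1=\F\oplus N$ be the algebra obtained by adjoining an identity element. Denote by $T_k(N)$ the algebra of those $k\times k$ matrices over $N^1$ whose entries on and below the diagonal belong to $N$.

\begin{lemma}\label{lemma:matrices}
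The algebra $T_k(N)$ satisfies the identity $x^{ke}=0$.
\end{lemma}

\begin{proof}
Let $a=(a_{ij})\in T_k(N)$. A walk $(i_0,\dots,i_l)$ in $\{1,\dots,k\}$ has the value $a_{i_0i_1}\cdots a_{i_{l-1}i_l}$. The $(i,j)$-entry of $a^{ke}$ is the sum of the values of the walks with $ke$ steps from $i$ to $j$.

Such a walk visits some index at least $e+1$ times; let $v$ be the smallest such index. Cutting at the visits to $v$ splits the walk into an initial part, $e'\ge e$ closed walks at $v$, and a final part. Call two walks equivalent if they differ only in the order of these closed walks. Reordering does not change the number of visits to any index, hence does not change $v$. So this is an equivalence relation.

A closed walk has a step that does not increase the index, so its value lies in $N$. Consider one equivalence class. Suppose that the distinct closed walks occurring in it have values $b_1,\dots,b_t$ and multiplicities $\mu_1,\dots,\mu_t$. The sum of the values over the class is $uP(b_1,\dots,b_t)u'$, where $u,u'\in N^1$ and $P$ is the component of multidegree $(\mu_1,\dots,\mu_t)$ of $(x_1+\cdots+x_t)^{e'}$. This sum is zero.
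\end{proof}

\begin{proposition}\label{prop:k}
For $k\ge2$ and $m\ge2$ we have
\[d_{\F}(kp,m)>\Big\lfloor\frac{p^2}4\Big\rfloor\Big((m-1)\Big\lfloor\frac{k^2}4\Big\rfloor\frac{k+2}2-2\Big).\]
\end{proposition}

\begin{proof}
Put $h=\lfloor k/2\rfloor$ and $M=(m-1)h(k-h)=(m-1)\lfloor k^2/4\rfloor$. Let $N=\free_M^+/I_{p,M}$, and label its $M$ generators as $z_{tji}$, where $1\le t\le m-1$ and $1\le i\le h<j\le k$. Using the matrix units $E_{ij}$, define $m$ elements of $T_k(N)$ by
\[U=\sum_{\substack{1\le i<k\\ i\ne h}}E_{i,i+1},\qquad
Y_t=\delta_{t1}E_{h,h+1}+\sum_{i\le h<j}z_{tji}E_{ji}\quad(1\le t\le m-1),\]
where $\delta_{t1}$ is the Kronecker symbol. Consider the words
\[W_{tji}=U^{j-h-1}\,Y_t\,U^{h-i}\,Y_1 .\]
They act from the right on row vectors over $N^1$, with standard basis $e_1,\dots,e_k$. The four factors act successively by
\[e_{h+1}\ \mapsto\ e_j\ \mapsto\ \sum_{l\le h}z_{tjl}\,e_l\ \mapsto\ \sum_{l\le i}z_{tjl}\,e_{l+h-i}\ \mapsto\ z_{tji}\,e_{h+1}.\]
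So a product of the $W_{tji}$ multiplies $e_{h+1}$ by the corresponding product of the $z_{tji}$.

The length of $W_{tji}$ is $j-i+1$, and the average of these $M$ lengths is $(k+2)/2$. Enumerate the words as $W_1,\dots,W_M$ so that the last one is $W_{1,h+1,h}$, of length $2$. Take $r=\lceil p/2\rceil$ and $s=\lfloor p/2\rfloor$. By Proposition~\ref{prop:p},
\[(W_1^s\cdots W_{M-1}^sW_M)^r\neq0 .\]
This is a word in $U,Y_1,\dots,Y_{m-1}$ of length $rs(M(k+2)/2-2)+2r$, and $rs=\lfloor p^2/4\rfloor$. By Lemma~\ref{lemma:matrices}, the algebra generated by these $m$ matrices satisfies $x^{kp}=0$.
\end{proof}

\begin{proofof}{the lower bound in Theorem~\ref{thm:main}}
Let $k=\lfloor n/p\rfloor\ge1$. We claim that
\begin{equation}\label{eq:lower}
d_{\F}(n,m)>\Big\lfloor\frac{p^2}4\Big\rfloor(m-1)\frac{(k+1)^3}{27}.
\end{equation}
Note that $d_{\F}(n,m)$ is non-decreasing in $n$. Proposition~\ref{prop:p} with $M=m$ and $s=\lfloor p/2\rfloor$ gives $d_{\F}(p,m)>\lfloor p^2/4\rfloor(m-1)$, which proves \eqref{eq:lower} for $k\le2$. For $k\ge3$ we have $(k-1)(k+2)\ge\frac58(k+1)^2$ and $2\le\frac1{32}(k+1)^3$. Hence
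\[\Big\lfloor\frac{k^2}4\Big\rfloor\frac{k+2}2-2\ge\frac{(k^2-1)(k+2)}8-2\ge\frac{3(k+1)^3}{64}>\frac{(k+1)^3}{27},\]
and \eqref{eq:lower} follows from Proposition~\ref{prop:k}.

Finally, $\lfloor p^2/4\rfloor\ge2p^2/9$ and $k+1>n/p$. So the right hand side of \eqref{eq:lower} exceeds $2(m-1)n^3/(243p)$, which is greater than $(m-1)n^3/(122p)$.
\end{proofof}


\section{Large characteristic}\label{sec:large}

The case $n=1$ of Theorem~\ref{thm:large} is trivial, so we assume $2\le n<p$. In particular $p$ is odd. We start from Razmyslov's translation of the problem to the symmetric group $S_N$ \cite{razmyslov}. In place of complete reducibility we then use the Mullineux map.

Permutations are composed from right to left. Let $K_N$ be the two-sided ideal of $\F S_N$ generated by the elements
\[\sum_{\pi\in\Sym(T)}\pi\quad\text{and}\quad\sum_{\pi\in\Sym(T)}\sgn(\pi)\pi,\]
where $T$ ranges over the $(n+1)$-element subsets of $\{1,\dots,N\}$. Identify the multilinear word $x_{i_1}\cdots x_{i_{N-1}}$ in $\free_{N-1}$ with the $N$-cycle $(N\,i_1\,\dots\,i_{N-1})$. Then a linear functional $f$ on $\free_{N-1}$ defines a linear functional $\widetilde f$ on $\F S_N$, which agrees with $f$ on the $N$-cycles and is zero on all other permutations.

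\begin{lemma}\label{lemma:razmyslov} (Razmyslov \cite{razmyslov})
If $f$ vanishes on $I_{n,N-1}$, then $\widetilde f$ vanishes on $K_N$.
\end{lemma}

\begin{proof}
The ideal $K_N$ is spanned by the products of permutations $\tau$ with the above generators. All $N$-cycles have the same sign. So it suffices to show that $\widetilde f$ sums to zero over each coset $\tau\Sym(T)$, and we may assume that $\tau$ is an $N$-cycle.

Deleting the arrows $t\mapsto\tau(t)$ for $t\in T$ cuts $\tau$ into $n+1$ paths. The $N$-cycles in the coset correspond to the cyclic orders of these paths. The path containing $N$ provides a fixed prefix $u$ and a fixed suffix $v$, and the other paths provide non-empty words $w_1,\dots,w_n$. The sum in question is thus the value of $f$ at $\sum_{\rho\in S_n}uw_{\rho(1)}\cdots w_{\rho(n)}v\in I_{n,N-1}$.
\end{proof}

We use the notation of James \cite{james}. The simple $\F S_N$-modules $D^\lambda$ are labelled by the $p$-regular partitions $\lambda$ of $N$, and are absolutely simple. Define $\lambda^*$ by $D^{\lambda^*}\cong D^\lambda\otimes\sgn$. We need two standard facts from \cite{james}.
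\begin{enumerate}
\item[(a)] The signed column sum of a $\lambda$-tableau acts non-trivially on $D^\lambda$.
\item[(b)] If $D^\nu$ is a composition factor of the restriction of $D^\lambda$ to $S_M$, then $\nu$ dominates a partition of $M$ whose diagram is contained in that of $\lambda$.
\end{enumerate}
Fact (b) combines the branching rule for Specht modules with the triangularity of the decomposition matrix.

Call $\lambda$ \emph{admissible} if both $\lambda$ and $\lambda^*$ have at most $n$ rows. The ideal $K_N$ is stable under the automorphism $\pi\mapsto\sgn(\pi)\pi$. So by (a), if $K_N$ annihilates $D^\lambda$, then $\lambda$ is admissible.

Next we recall the Mullineux symbol \cite{mullineux}. The rim of a diagram is read from the end of the first row to the beginning of the last. The \emph{$p$-rim} is a union of segments of the rim. The first segment starts at the end of the first row. Each further one starts at the end of the row below that in which its predecessor ended, as long as such a row exists. Every segment has $p$ nodes, except that the last is shorter if the rim runs out. Thus the $p$-rim meets every row, and it contains the whole last row if its size is prime to $p$.

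Remove $p$-rims from $\lambda$ successively until nothing is left. Let $a_j$ be the size of the $j$th $p$-rim, and $r_j$ the number of rows just before its removal.

\begin{theorem}\label{thm:mullineux} (Ford and Kleshchev \cite{ford_kleshchev})
The successive $p$-rims of $\lambda^*$ also have sizes $a_j$. The corresponding numbers of rows are $s_j=a_j-r_j$ if $p\mid a_j$, and $s_j=a_j-r_j+1$ otherwise.
\end{theorem}

Let $\theta(\lambda)$ be the number of nodes of $\lambda$ outside its first $(p-1)/2$ rows.

\begin{lemma}\label{lemma:theta}
Let $\lambda$ be an admissible partition of $N\ge1$.
\begin{itemize}
\item[(i)] If $p>2n$, then $N\le n^2$.
\item[(ii)] We have $\min\{\theta(\lambda),\theta(\lambda^*)\}<n^2$.
\item[(iii)] We have $\max\{\theta(\lambda),\theta(\lambda^*)\}\ge(N-n^2)/p$.
\end{itemize}
\end{lemma}

\begin{proof}
Call an index $j$ \emph{full} if $p\mid a_j$. In that case $a_j=r_j+s_j\le2n<2p$, so $r_j+s_j=a_j=p$. At an index that is not full, both $\lambda$ and $\lambda^*$ lose a row. So at the $i$th such index we have $r_j,s_j\le n-i+1$, whence $i\le n$ and $a_j\le2(n-i)+1$. The $p$-rims at these indices therefore contain at most $n^2$ nodes altogether.

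If there is no full index, then $N\le n^2$, and all three statements hold. This is necessarily the case when $p>2n$. Assume from now on that a full index exists.

At the first full index $j$, one of $r_j,s_j$ is at most $(p-1)/2$; by symmetry let it be $r_j$. Then all the nodes counted by $\theta(\lambda)$ lie in the earlier $p$-rims. There are at most $n-1$ of these, since $r_j\ge1$. So they contain at most $n^2-1$ nodes, which proves (ii).

There are at least $(N-n^2)/p$ full indices. At the last full index $j$, one of $r_j,s_j$ is at least $(p+1)/2$; by symmetry let it be $r_j$. Then each of the first $j$ $p$-rims of $\lambda$ meets row $(p+1)/2$. So $\theta(\lambda)\ge j\ge(N-n^2)/p$, which proves (iii).
\end{proof}

\begin{proofof}{Theorem~\ref{thm:large}}
If $x_1\cdots x_{N-1}\in I_{n,N-1}$, then substitution gives $d_{\F}(n,m)\le N-1$ for all $m$. So for a suitable $N$ we take any functional $f$ vanishing on $I_{n,N-1}$, and show that $\widetilde f(\tau)=0$ for the cycle $\tau=(1\,2\,\dots\,N)$.

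Suppose first that $p>2n$, and take $N=n^2+1$. By Lemma~\ref{lemma:theta} (i), the algebra $\F S_N/K_N$ has no simple modules. Hence $K_N=\F S_N$, and $\widetilde f=0$ by Lemma~\ref{lemma:razmyslov}.

Now suppose that $n<p\le2n$. Take $M=(p+1)n^2$ and $N=2M$, so that $N\le4n^3$ because $p$ is odd. The idea is to twist by the sign on only half of the letters. Let
\[H=\Sym\{1,\dots,M\}\times\Sym\{M+1,\dots,2M\},\qquad K=K_N\cap\F H,\]
and let $\omega$ be the automorphism of $\F H$ given by $(\alpha,\alpha')\mapsto\sgn(\alpha)(\alpha,\alpha')$. By Lemma~\ref{lemma:razmyslov}, the functional $\psi(y)=\widetilde f(\tau y)$ on $\F H$ vanishes on $K$.

For $(\alpha,\alpha')\in H$, the permutation $\tau\alpha\alpha'$ can leave $\{1,\dots,M\}$ only by going to $M+1$, and can re-enter it only at $1$. Its first return map to $\{1,\dots,M\}$ is therefore $(1\,2\,\dots\,M)\alpha$. If $\tau\alpha\alpha'$ is an $N$-cycle, then this map is an $M$-cycle, so $\alpha$ is even. It follows that $\psi\circ\omega=\psi$, and $\psi$ vanishes on $K+\omega(K)$. It remains to prove that $K+\omega(K)=\F H$, for then $\widetilde f(\tau)=\psi(1)=0$.

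Assume the contrary. Then there are $p$-regular partitions $\nu,\kappa$ of $M$ such that $K$ annihilates both of the simple $\F H$-modules $D^\nu\boxtimes D^\kappa$ and $D^{\nu^*}\boxtimes D^\kappa$. Since $\F H/K$ embeds in $\F S_N/K_N$, each of the two is a composition factor of the restriction to $H$ of some $D^\lambda$ with $\lambda$ admissible. Applying (b) to $D^\lambda$ and to $D^{\lambda^*}$, we see that $\nu$ and $\kappa$ are admissible.

By Lemma~\ref{lemma:theta} (iii) and the choice of $M$, one of $\theta(\nu),\theta(\nu^*)$ is at least $n^2$, and so is one of $\theta(\kappa),\theta(\kappa^*)$. Interchanging $\nu$ and $\nu^*$ if necessary, we may assume that
\[\min\{\theta(\nu^*),\theta(\kappa)\}\ge n^2\qquad\text{or}\qquad\min\{\theta(\nu),\theta(\kappa^*)\}\ge n^2 .\]
Choose an admissible $\lambda$ such that $D^\nu\boxtimes D^\kappa$ occurs in the restriction of $D^\lambda$. By (b) we have
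\[\theta(\lambda)\ge\max\{\theta(\nu),\theta(\kappa)\},\qquad\theta(\lambda^*)\ge\max\{\theta(\nu^*),\theta(\kappa^*)\}.\]
In either case both $\theta(\lambda)$ and $\theta(\lambda^*)$ are at least $n^2$. This contradicts Lemma~\ref{lemma:theta} (ii).
\end{proofof}

\begin{proofof}{Corollary~\ref{cor:invariants}}
For $p\le n$ the lower bound follows from Theorems~\ref{thm:domokos} and~\ref{thm:main}, and the upper bound is contained in \eqref{eq:upper}.

For $p>n$ it suffices, by Theorem~\ref{thm:large}, to recall the usual proof that $\beta_{\F}(n,m)\le d_{\F}(n,m)$. By Donkin \cite{donkin} and Newton's formulas, $R_{n,m}$ is generated by the traces of words in $X_1,\dots,X_m$. A word of length greater than $d_{\F}(n,m)$ has the form $WX_i$, where $W$ is the image of an element of $I_{n,m}$. By the Cayley--Hamilton theorem, $W$ is a linear combination of words with coefficients in $R_{n,m}^+$. Hence $\tr(WX_i)\in(R_{n,m}^+)^2$.
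\end{proofof}


\begin{thebibliography}{99}

\bibitem{belov} A. Ya. Belov, Some estimations for nilpotence of nil-algebras over a field of an arbitrary characteristic and height theorem, Comm. Algebra 20 (1992), 2919--2922.

\bibitem{belov_kharitonov} A. Ya. Belov and M. I. Kharitonov, Subexponential estimates in Shirshov's theorem on height, Sb. Math. 203 (2012), 534--553.

\bibitem{css} S. Caracciolo, A. D. Sokal and A. Sportiello, Algebraic/combinatorial proofs of Cayley-type identities for derivatives of determinants and pfaffians, Adv. in Appl. Math. 50 (2013), 474--594.

\bibitem{dm:quivers} H. Derksen and V. Makam, Generating invariant rings of quivers in arbitrary characteristic, J. Algebra 489 (2017), 435--445.

\bibitem{dm:orbit} H. Derksen and V. Makam, Algorithms for orbit closure separation for invariants and semi-invariants of matrices, Algebra Number Theory 14 (2020), 2791--2813.

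\bibitem{dm:weyl} H. Derksen and V. Makam, Weyl's polarization theorem in positive characteristic, arXiv:1803.03602.

\bibitem{domokos} M. Domokos, Polynomial bound for the nilpotency index of finitely generated nil algebras, Algebra Number Theory 12 (2018), 1233--1242.

\bibitem{donkin} S. Donkin, Invariants of several matrices, Invent. Math. 110 (1992), 389--401.

\bibitem{ford_kleshchev} B. Ford and A. S. Kleshchev, A proof of the Mullineux conjecture, Math. Z. 226 (1997), 267--308.

\bibitem{georgiev_mathieu} G. Georgiev and O. Mathieu, Fusion rings for modular representations of Chevalley groups, Contemp. Math. 175 (1994), 89--100.

\bibitem{goel} D. Goel, Improving Razmyslov's (1974) bound: the Nagata--Higman index is at most $n^2-2$ for $n\ge3$, arXiv:2611.26641.

\bibitem{hashimoto} M. Hashimoto, Good filtrations of symmetric algebras and strong $F$-regularity of invariant subrings, Math. Z. 236 (2001), 605--623; erratum, doi:10.1007/s00209-005-0932-4.

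\bibitem{higman} G. Higman, On a conjecture of Nagata, Proc. Cambridge Philos. Soc. 52 (1956), 1--4.

\bibitem{hochster_huneke} M. Hochster and C. Huneke, Tight closure, invariant theory, and the Brian\c{c}on--Skoda theorem, J. Amer. Math. Soc. 3 (1990), 31--116.

\bibitem{james} G. D. James, The Representation Theory of the Symmetric Groups, Lecture Notes in Math. 682, Springer, 1978.

\bibitem{kaplansky} I. Kaplansky, On a problem of Kurosch and Jacobson, Bull. Amer. Math. Soc. 52 (1946), 496--500.

\bibitem{klein} A. A. Klein, Bounds for indices of nilpotency and nility, Arch. Math. 74 (2000), 6--10.

\bibitem{kuzmin} E. N. Kuzmin, On the Nagata--Higman theorem (Russian), in: Mathematical Structures, Computational Mathematics, Mathematical Modeling, Sofia, 1975, 101--107.

\bibitem{lopatin:three} A. A. Lopatin, Relatively free algebras with the identity $x^3=0$, Comm. Algebra 33 (2005), 3583--3605.

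\bibitem{lopatin:jalg} A. A. Lopatin, On the nilpotency degree of the algebra with identity $x^n=0$, J. Algebra 371 (2012), 350--366.

\bibitem{mullineux} G. Mullineux, Bijections of $p$-regular partitions and $p$-modular irreducibles of the symmetric groups, J. London Math. Soc. (2) 20 (1979), 60--66.

\bibitem{northcott_rees} D. G. Northcott and D. Rees, Reductions of ideals in local rings, Proc. Cambridge Philos. Soc. 50 (1954), 145--158.

\bibitem{paz} A. Paz, An application of the Cayley--Hamilton theorem to matrix polynomials in several variables, Linear and Multilinear Algebra 15 (1984), 161--170.

\bibitem{razmyslov} Yu. P. Razmyslov, Trace identities of full matrix algebras over a field of characteristic zero (Russian), Izv. Akad. Nauk SSSR Ser. Mat. 38 (1974), 723--756.

\bibitem{razmyslov:book} Yu. P. Razmyslov, Identities of Algebras and Their Representations, Transl. Math. Monogr. 138, Amer. Math. Soc., 1994.

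\bibitem{shitov} Ya. Shitov, An improved bound for the lengths of matrix algebras, Algebra Number Theory 13 (2019), 1501--1507.

\bibitem{sprung} F. I. Sprung, A log-log saving for matrix-algebra length and terseness, arXiv:2607.16679.

\end{thebibliography}

\end{document}
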